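\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\declaretheorem[name=Claim]{claim}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}

\title{Beyond $\eps$-scatter dimension:\\ an approximation scheme for $k$-Center in minor-free digraphs}
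\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known efficient parameterized approximation schemes (EPASes) for clustering in minor-free graphs rest on the $\eps$-scatter dimension, defined by Abbasi et al.\ [FOCS 2023] and bounded for these graphs by Bourneuf and Pilipczuk [SODA 2025]. In directed graphs this invariant is unbounded and small coresets do not exist, even for one center in a planar acyclic digraph.

We prove that \textsc{$k$-Center} nevertheless has an EPAS in minor-free digraphs. If the underlying graph excludes $K_h$ as a minor, a $(1+\eps)$-approximate solution can be found deterministically in time $f(h,k,\eps)\cdot n^{\Oh(1)}$. To our knowledge, no such scheme was known even for planar digraphs. Instead of bounding the length of ladders, we show that, once redundant clients and facilities are removed, ladders cannot be arranged in a large two-dimensional array. The Marcus--Tardos theorem turns this into a dynamic program.

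We also show that, unlike the undirected result, ours cannot extend to all monotone norms. With weights on the clients, \textsc{$k$-Center} and \textsc{$k$-Median} in planar digraphs are W[1]-hard to approximate within any polynomial factor.
\end{abstract}

\section{Introduction}
This paper is about clustering with distances that need not be symmetric. An instance of \textsc{Asymmetric $k$-Center} consists of an $n$-vertex digraph $G$ with nonnegative rational arc lengths, a set $P\subseteq V(G)$ of \emph{clients}, a set $F\subseteq V(G)$ of \emph{facilities}, and an integer $k$. We look for a set $X\subseteq F$ of at most $k$ centers minimizing $\max_{p\in P}\dist(X,p)$, where $\dist(X,p)$ is the length of a shortest directed path from $X$ to $p$. (When $F\neq P$, the name \textsc{$k$-Supplier} is also used.) Replacing the maximum by an arbitrary monotone norm of the distance vector gives \textsc{Norm $k$-Clustering}. A digraph is \emph{$K_h$-minor-free} if its underlying undirected graph is.

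Solving \textsc{$k$-Center} exactly is W[1]-hard already in undirected planar graphs~\cite{FM}. One therefore asks for an \emph{efficient parameterized approximation scheme} (EPAS): a $(1+\eps)$-approximation with running time $f(k,\eps)\cdot n^{\Oh(1)}$. The undirected case is by now well understood. Following schemes for bounded treewidth~\cite{KLP} and for planar graphs~\cite{FKS}, Abbasi et al.~\cite{scatter} gave an EPAS for \textsc{Norm $k$-Clustering} in every class of metrics on which the following invariant is bounded.

\begin{definition}
Pairs $(x_1,p_1),\dots,(x_\ell,p_\ell)$ form an \emph{$\eps$-ladder} if there is $r>0$ with $\dist(x_i,p_j)\le r$ for all $j<i$ and $\dist(x_i,p_i)>(1+\eps)r$ for all $i$. The largest possible $\ell$ is the \emph{$\eps$-scatter dimension}.
\end{definition}

Bourneuf and Pilipczuk~\cite{BP} bounded it for all undirected $K_h$-minor-free graphs, using metric versions of weak coloring numbers and flatness. They also obtained coresets for \textsc{$k$-Center}. Their approach has since been extended to graphs excluding a fat minor~\cite{fat}, and the coresets have been improved for planar graphs~\cite{Kluk}.

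The standard motivation for these graph classes is road networks, which are directed. Much less is known in that setting. In general digraphs with $F=P=V(G)$, the best polynomial-time ratio is $\Theta(\log^*n)$, under a standard complexity assumption~\cite{PV,logstar}. With a prescribed set of facilities, the problem contains \textsc{Set Cover} at radius zero, so no finite ratio is achievable in parameterized time unless $\mathrm{FPT}=\mathrm{W[2]}$. Directed sparsity~\cite{KT} handles unit lengths and constant radius. In planar digraphs one can efficiently approximate distances~\cite{Thorup} and, by a recent result, the diameter~\cite{AKMR}. We are not aware of an EPAS for \textsc{$k$-Center} in planar digraphs.

There is a concrete obstacle. Take directed paths $u_1\to\dots\to u_{m+1}$ and $v_m\to\dots\to v_0$. For $i\in[m]$, add a facility $x_i$ with arcs to $u_{i+1}$ and $v_{i-1}$, and a client $p_i$ with arcs from $u_i$ and $v_i$. Arcs entering clients have length $1$, and all other arcs have length $0$. This is essentially Kelly's construction of planar posets of large dimension~\cite{Kelly}. The digraph is acyclic. It is also planar: draw the two paths as meridians of a sphere, with the facilities on one side and the clients on the other. We have $\dist(x_i,p_j)=1$ for $i\ne j$ and $\dist(x_i,p_i)=\infty$. So the $\eps$-scatter dimension is at least $m$, and for $k=1$ a coreset has to retain every client.

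Our main result is that an EPAS exists in spite of this.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps>0$ and an instance of \textsc{Asymmetric $k$-Center} on a $K_h$-minor-free digraph, returns at most $k$ centers whose cost is at most $1+\eps$ times the optimum. It runs in time $f(h,k,\eps)\cdot|I|^{\Oh(1)}$, where $f$ is computable, $|I|$ is the input size, and the exponent is an absolute constant.
\end{theorem}

Arcs of length zero are allowed, so setting $\eps=1/(r+1)$ gives an exact algorithm for problems in which the relevant paths may have arbitrarily many arcs.

\begin{corollary}
In $K_h$-minor-free digraphs with nonnegative integer lengths, deciding whether $k$ facilities serve all clients within distance $r$ is fixed-parameter tractable in $h+k+r$. In particular, deciding whether all clients are reachable from some $k$ facilities is fixed-parameter tractable in $h+k$.
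\end{corollary}

In undirected minor-free graphs, one algorithm handles all monotone norms. Our second result shows that this uniformity is lost in digraphs. In the \emph{weighted} problems, each client has a positive weight $w_p$, written in binary, and the objective is $\max_p w_p\dist(X,p)$ or $\sum_p w_p\dist(X,p)$. Both are monotone norms.

\begin{restatable}{theorem}{thmlb}\label{thm:lb}
Let $g$ be a computable function and $c$ a constant. Unless $\mathrm{FPT}=\mathrm{W[1]}$, neither weighted \textsc{$k$-Center} nor weighted \textsc{$k$-Median} in planar digraphs has a $g(k)n^c$-approximation that is fixed-parameter tractable in $k$.
\end{restatable}

\subsection{Our techniques: sparsity in the presence of ladders}
It is convenient to work at a single scale. A \emph{network} is an undirected graph in which each edge has two lengths in $[0,1]$, one for each direction. Paths are traversed in a specified direction. We write $d(u,v)$ for the minimum of $1$ and the length of a shortest path from $u$ to $v$. This function satisfies the triangle inequality. Put $\cost_P(X)=\max_{p\in P}d(X,p)$, and let $\opt(F,P)$ be its minimum over sets of at most $k$ facilities. We prove the following additive form of Theorem~\ref{thm:main}.

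\begin{restatable}{theorem}{thmadd}\label{thm:add}
Given a $K_h$-minor-free network, nonempty sets $F$ and $P$, an integer $k\ge1$, and $\eps\in(0,1)$, one can compute in time $f(h,k,\eps)\cdot|I|^{\Oh(1)}$ a set $X\subseteq F$ with $|X|\le k$ and $\cost_P(X)\le\opt(F,P)+\eps$.
\end{restatable}

\paragraph{Cascades.}
In~\cite{BP}, flatness produces many points that become far apart after a few small sets are deleted, and two points with similar distances to those sets are then interchangeable. We need a weaker configuration, in which each point has its own separator and these separators are close to each other in one direction only. A \emph{hop} is a path that has length at most $1$ in at least one of its two directions. In particular, every edge is a hop.

\begin{definition}\label{def:cascade}
A \emph{$\delta$-cascade of order $m$} in a network $G$ consists of an \emph{apex set} $Z\subseteq V(G)$, \emph{rims} $C_1,\dots,C_m\subseteq V(G)$ that are all empty or all nonempty, and vertices $u_i\notin Z\cup C_i$ for $i\in[m]$, such that:
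\begin{enumerate}[(i)]
\item $d(v,w)\le\delta/2$ whenever $v\in C_i$, $w\in C_j$, and $i<j$;
\item the sets $\{v: v\text{ is within two hops of }u_i\text{ in }G-(Z\cup C_i)\}$ are pairwise disjoint.
\end{enumerate}
We say that the cascade is \emph{on} the vertices $u_1,\dots,u_m$.
\end{definition}

In Section~\ref{sec:cascades} we eliminate long cascades by discarding clients and facilities. This step works in every network.

\begin{restatable}{theorem}{thmprune}\label{thm:prune}
Given a network, nonempty sets $F$ and $P$, an integer $k\ge1$, and $\delta\in(0,1)$, one can compute in polynomial time nonempty sets $F'\subseteq F$ and $P'\subseteq P$ such that:
\begin{enumerate}[(a)]
\item $\opt(F',P')\le\opt(F,P)+2\delta$, and $\cost_P(X)\le\cost_{P'}(X)+2\delta$ for all $X\subseteq F$ with $|X|\le k$.
\item The order of a $\delta$-cascade on vertices of $F'\cup P'$ with apex set $Z$ is bounded by a function of $k$, $\delta$, and $|Z|$. This holds in every network in which $F$ and $P$ are placed with the same distances from $F$ to $P$.
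\end{enumerate}
\end{restatable}

We call the elements of $F'$ and $P'$ \emph{terminals}. As the example above shows, there may still be many of them.

\paragraph{Partitions into short paths.}
The undirected theory partitions the graph into sets of small diameter. Here their role is played by short directed paths. Along such a path the distance from a fixed vertex is nearly monotone, although it may be far from constant. In Section~\ref{sec:paths} we combine Theorem~\ref{thm:prune} with the graph minor structure theorem to prove the following.

\begin{restatable}{theorem}{thmpaths}\label{thm:paths}
Let $G$ be a $K_h$-minor-free network with terminals given by Theorem~\ref{thm:prune}. In time $f(h,k,\delta)\cdot|I|^{\Oh(1)}$ one can compute:
\begin{enumerate}[(i)]
\item a $K_{h'}$-minor-free network $G^+$ with $V(G)\subseteq V(G^+)$ and the same distances on $V(G)$, where $h'$ depends only on $h$;
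\item a connected induced subnetwork $G'$ of $G^+$ that contains the terminals and preserves the distances between them;
\item a partition $\cQ$ of $V(G')$ into paths of length at most $1$ such that the treewidth of $G'/\cQ$ is bounded in terms of $h$, $k$, and $\delta$.
\end{enumerate}
\end{restatable}

\paragraph{Arrays of ladders.}
This partition gives a linear order on the terminals. The main structural step, in Section~\ref{sec:arrays}, shows that many disjoint intervals of this order cannot all contain long ladders against the same vertices of one short path. The paths witnessing such ladders would form either a clique minor or a large wall of very short directed paths. In the second case, the flat wall theorem yields a long cascade.

\paragraph{The algorithm.}
In Section~\ref{sec:merge}, each terminal gets $\Oh(\log n)$ pointers to places on separator paths where its distance changes. The absence of arrays makes the matrix of pointers sparse at every resolution, by the Marcus--Tardos theorem. We obtain a sequence of partitions similar to those used for permutation patterns~\cite{GM} and twin-width~\cite{tww1,tww3}. Section~\ref{sec:dp} runs a dynamic program along this sequence. Although the sequence is long, the solution followed in the analysis is rounded fewer than $k^2$ times. Theorem~\ref{thm:lb} is proved in Section~\ref{sec:lb}.

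\paragraph{What remains open.}
Our function $f$ comes from Ramsey arguments and is very large. We also do not settle unweighted \textsc{$k$-Median} in minor-free digraphs: the algorithm uses one distance scale, while the lower bound needs exponentially large weights.

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$. Distances from or to a set are minima, and equal $1$ if the set is empty. The graph $G/\cQ$ is obtained by contracting each \emph{part} of $\cQ$. To \emph{reverse} a network is to swap the two lengths of every edge. A cascade in the reversed network, read backwards, is a cascade in the original one. We use that $K_{h,h}$ contains $K_h$ as a minor. From now on, ``bounded'' and $\Oh(\cdot)$ hide computable functions of $h$, $k$, and the accuracy parameters, except in the exponent of a polynomial running time.

\section{Cascades}\label{sec:cascades}
Both sets are pruned in two greedy passes, as in the construction of quasi-kernels by Chv\'atal and Lov\'asz~\cite{CL}. A single pass over the clients is a fractional version of the coreset construction in~\cite{BP}.

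\thmprune*

\begin{proof}
For $p\in P$ and $C\subseteq P$, a \emph{certificate for $p$ against $C$} consists of a value $\lambda$ taken by $d$ on $F\times P$ and weights $w\colon F\to\mathbb{R}_{\ge0}$ of total at most $k$, such that
\[
\sum_{x\,:\,d(x,q)\le\lambda}w(x)\ge1\quad\text{for all }q\in C,
\qquad\text{and}\qquad
w(x)=0\quad\text{whenever }d(x,p)\le\lambda+\delta.
\]
Its existence can be tested by linear programming. Scan $P$ in a fixed order, and select a client if it has a certificate against the set $C$ of clients selected so far. If $p$ is rejected, then $d(X,p)\le\cost_C(X)+\delta$ for every nonempty set $X$ of at most $k$ facilities. Otherwise, the indicator of $X$ would be a certificate with $\lambda=\cost_C(X)$.

Run the same procedure on the selected clients in the opposite order, and call the result $P'$. Then $\cost_P(X)\le\cost_{P'}(X)+2\delta$. Each $p\in P'$ has one certificate against all earlier elements of $P'$ and another against all later ones.

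Say that a facility $x$ \emph{dominates} $x'$ if $d(x,p)\le d(x',p)+\delta$ for all $p\in P'$. Scan $F$ and select each facility that is not dominated by one selected earlier. Repeat this on the selected facilities in the opposite order to get $F'$. No element of $F'$ dominates another, and every facility is reached from $F'$ in at most two domination steps. This proves~(a).

For (b), consider a cascade of very large order. We first find many indices $i$ for which some client $p_i\in P'$ is within one hop of $u_i$ in $G-(Z\cup C_i)$. If many $u_i$ are clients, take $p_i=u_i$. Otherwise, restrict to many facilities $u_i$ that agree on the values $d(u_i,C_i)$ and $d(u_i,z)$ for $z\in Z$, rounded down to multiples of $\delta/2$. Let $i<j$ be two remaining indices. As $u_i$ does not dominate $u_j$, there is $p_j\in P'$ with
\[ d(u_i,p_j)>d(u_j,p_j)+\delta. \]
In particular $d(u_j,p_j)<1$. A shortest path from $u_j$ to $p_j$ avoids $Z$, by the agreement of the rounded values. It also avoids $C_j$, because each $v\in C_j$ satisfies $d(u_i,v)\le d(u_i,C_i)+\delta/2\le d(u_j,v)+\delta$. So $p_j$ is as required, for every remaining index $j$ but the first.

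The clients $p_i$ are distinct by Definition~\ref{def:cascade}(ii). Restrict to $2k+2$ indices that agree on the rounded values of $d(C_i,p_i)$ and $d(z,p_i)$ for $z\in Z$. Let $j$ be the largest of them. At least $k+1$ of the other clients $p_i$ lie on the same side of $p_j$ in the order of $P'$. Let $(\lambda,w)$ be the certificate for $p_j$ against that side. The total weight is at most $k$, so some $x$ with $w(x)>0$ is within distance $\lambda$ of two of these clients. Note that $\lambda+\delta<d(x,p_j)\le1$.

By Definition~\ref{def:cascade}(ii), for one of these two clients $p_i$, a shortest path from $x$ to $p_i$ contains a vertex $v\in Z\cup C_i$. If $v\in Z$, then $d(v,p_j)\le d(v,p_i)+\delta/2$. If $v\in C_i$, then $d(v,p_j)\le\delta/2+d(C_j,p_j)\le d(v,p_i)+\delta$. In both cases $d(x,p_j)\le\lambda+\delta$, a contradiction.
\end{proof}

\section{Partitions into short paths}\label{sec:paths}
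A graph is \emph{$c_0$-almost embeddable} if, after deleting at most $c_0$ \emph{apices}, it is the union of a graph $H_0$ embedded in a surface of Euler genus at most $c_0$ and at most $c_0$ disjoint \emph{vortices}. Each vortex meets $H_0$ exactly in its \emph{boundary vertices} $v_1,\dots,v_r$. These lie in this order around a disc whose interior avoids $H_0$, and the discs are disjoint. The vortex has a path decomposition $(X_1,\dots,X_r)$ with $v_i\in X_i$ and $|X_i|\le c_0$. In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets made a clique.

\begin{theorem}[\cite{RS16,GKR}]\label{thm:structure}
For every $h$ there is $c_0$ such that every $K_h$-minor-free graph has a tree decomposition with adhesion sets of size at most $c_0$ and $c_0$-almost embeddable torsos. It can be computed, together with the almost embeddings, in time $f(h)\cdot n^{\Oh(1)}$.
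\end{theorem}

Conversely, a graph with such a decomposition excludes a clique minor whose order depends only on $c_0$~\cite{JW}. A path in a rooted forest is \emph{vertical} if one of its ends is an ancestor of the other.

\begin{theorem}[\cite{queue,DHHW}]\label{thm:vertical}
Let $T$ be a rooted spanning tree of a graph $H$ embedded in a surface of Euler genus $g$. Then $V(H)$ has a partition into vertical paths of $T$ whose quotient has treewidth bounded in terms of $g$. The construction takes polynomial time.
\end{theorem}

Splitting each part of a partition into boundedly many pieces keeps the treewidth of the quotient bounded. We use this without further comment.

\thmpaths*

\begin{proof}
Take the decomposition of Theorem~\ref{thm:structure}, with bags $B_t$, and root it. Add a new isolated vertex $\omega$ to $G$ and to all bags. Let $Z_t$ consist of $\omega$, the apices at $t$, and the adhesion set between $t$ and its parent. The network $G^+$ has all edges of all torsos and, for each $t$, all edges between $Z_t$ and $B_t$. Each edge $uv$ gets the lengths $d(u,v)$ and $d(v,u)$. Distances do not change, and the torsos remain almost embeddable with boundedly many apices. This gives (i). Put $H_t=G^+[B_t]-Z_t$.

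\smallskip\noindent\emph{The terminals are concentrated in each torso.}
Fix $t$ and a terminal $u\notin Z_t$. If $u\in B_t$, its only \emph{anchor} is $u$. Otherwise, its anchors are the vertices of $H_t$ adjacent to the component of $G^+-B_t$ containing $u$. They form a clique. Greedily choose a maximal set $O_t$ of anchors that are pairwise more than nine hops apart in $H_t$. For each $o\in O_t$, fix a terminal $u_o$ with anchor $o$.

We claim that there is a cascade in $G^+$ on the terminals $u_o$, with apex set $Z_t$ and empty rims. Suppose that at most four hops in $G^+-Z_t$ lead from $u_o$ to $u_{o'}$, where $o\neq o'$. An excursion out of $B_t$ can be replaced by a single edge that is no longer. Thus each of these hops that meets $B_t$ gives a hop of $H_t$ between its first and last vertices in $B_t$. At most five further edges join the resulting hops to each other and to $o$ and $o'$. This contradicts the choice of $O_t$. By Theorem~\ref{thm:prune}(b), the size of $O_t$ is therefore bounded.

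Grow a forest in $H_t$ from the roots $O_t$, alternating directions as in Thorup's layering~\cite{Thorup}. In one round, we first add a shortest-path out-forest on all vertices reachable from the current set by a path of length at most $1$. We then add a shortest-path in-forest on all vertices that have such a path to the current set. Let $K_t$ be the vertex set after ten rounds. It contains all vertices within one hop of an anchor in $H_t$. Every vertical path of the forest splits into at most twenty hops.

\smallskip\noindent\emph{The subnetwork.}
Keep a vertex $v$ if $v\in Z_t\cup K_t$ for the topmost node $t$ with $v\in B_t$. Let $G'$ be induced by the kept vertices. It contains all terminals, and it is connected through $\omega$.

Consider terminals $x,p$ with $d(x,p)<1$. Among the shortest paths from $x$ to $p$ in $G^+$, take one with the fewest vertices. Let $v$ be a vertex of this path with topmost node $t$, and assume $v\notin Z_t$. The vertices of the path in $B_t$ are consecutive, since excursions can be shortcut. They form a subpath each of whose ends is an anchor or lies in $Z_t$. If this subpath contains some $z\in Z_t$, then it consists only of $z$ and its two ends, since $z$ is adjacent to all of $B_t$. In that case $v$ is an anchor. Otherwise, the subpath is a hop of $H_t$ starting at an anchor. In both cases $v\in K_t$, which proves (ii).

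\smallskip\noindent\emph{The partition.}
Fix $t$ again. Restrict the embedded graph of its torso to the vertices of $K_t$ and all boundary vertices. In each vortex disc, draw the path $v_1\dots v_r$ and a new central vertex adjacent to all the $v_i$. Add a new root adjacent to the central vertices and to the vertices of $O_t$ outside the vortices. The resulting graph has bounded Euler genus, since the root has bounded degree. It has the following spanning tree. The neighbors of the root are its children. The boundary vertices are children of their central vertex. Every other vertex keeps its parent from the forest.

Apply Theorem~\ref{thm:vertical} to this tree. Split off the new vertices and the boundary vertices as singletons. These occur only among the top three vertices of a vertical path. Split what remains of each path into at most twenty hops, and direct each hop so that its length is at most~$1$. Make all other vortex vertices singletons.

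In a tree decomposition of the quotient, replace each boundary vertex $v_i$ by $X_i$. As $v_1\dots v_r$ is a path, this is again a tree decomposition, and it covers the vortices. After deleting the singletons outside $K_t$, we have a partition of $K_t$ into paths of length at most $1$ whose quotient has bounded treewidth.

The sets $K_t$ are disjoint. Let $\cQ$ consist of all these paths, with the remaining kept vertices as singletons. At most $|Z_t|$ parts meet $B_t$ without lying in $K_t$, so the quotient of $G'[B_t\cap V(G')]$ has bounded treewidth. The graph $G'/\cQ$ is obtained by gluing these quotients along cliques. This proves (iii).
\end{proof}

\section{Arrays of ladders}\label{sec:arrays}
Fix $\xi$ with $0<\xi\le\delta/22$, and take the output of Theorem~\ref{thm:paths}, with $h'\ge3$. Cut each path of $\cQ$ greedily into at most $1/\xi+1$ paths of length at most $\xi$. In both $G'$ and $G^+$, move each terminal to a new leaf, attached to its old vertex by an edge with both lengths $0$. A vertex that is both a facility and a client gets two leaves. Make each new leaf a part of $\cQ$.

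Let $U$ be the set of terminals, and let $c\ge1$ bound the treewidth of $G'/\cQ$. In Sections~\ref{sec:arrays}--\ref{sec:dp}, $d$ denotes the distance in $G'$, which is at least the distance in $G^+$.

\subsection{Ordering the terminals}
Compute an elimination ordering of $G'/\cQ$ of width at most $c$ that starts with the terminals (see~\cite{book}). It defines a rooted tree $\cT$ on $\cQ$: the last part is the root, and its subtrees are built recursively from the components left after deleting it. For a node $y$, let $G_y$ be the union of the parts in its subtree, and let $\partial y$ be the set of other parts adjacent to $G_y$. Then $G_y$ is connected, $\partial y$ consists of at most $c$ proper ancestors of $y$, and all terminals are leaves of $\cT$.

Order $V(G')$ so that each part appears consecutively, in its path order. The \emph{list} of a node $z$ is the increasing sequence of vertices outside $G_z$ that have a neighbor in $G_z$. Sort the children of each node lexicographically by their lists. A similar rule is used in~\cite{tww1} to bound the twin-width of minor-free graphs. We order $U$ by the resulting preorder of $\cT$, and \emph{intervals} of $U$ refer to this order.

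\begin{lemma}\label{lem:regions}
There is a bounded number $m_0$ with the following property. For every $m$, every sufficiently large family of disjoint nonempty intervals of $U$ contains intervals $I_1,\dots,I_m$ with pairwise disjoint \emph{regions} $R_a\supseteq I_a$ such that:
\begin{enumerate}[(a)]
\item each $R_a$ is a union of parts and is adjacent to at most $2c$ other parts;
\item there do not exist $m_0$ of the regions and a part $S$ outside them such that $S$ has $m_0$ disjoint subpaths, each adjacent to each of these regions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_a$ be the lowest common ancestor of $I_a$ in $\cT$. By Ramsey's theorem, we may assume that the nodes $y_a$ are pairwise incomparable, form a strict chain, or are all equal. In each case we define the regions and show that a violation of (b), with $m_0$ large enough, gives a $K_{h',h'}$ minor in $G'$.

\smallskip\noindent\emph{Incomparable nodes.}
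Take $R_a=G_{y_a}$. The regions are connected, so a violation of (b) directly gives the minor.

\smallskip\noindent\emph{A chain.}
Number the nodes from the top. If $a<j$ and $I_a$ meets $G_{y_j}$, then $I_a$ contains the first or the last terminal of $G_{y_j}$, because it also has a terminal outside $G_{y_j}$. For each $j$, this happens for at most two indices $a$. By keeping a third of the intervals, we may assume that it never happens. Let $D_a=G_{y_a}\setminus G_{y_{a+1}}$, discarding the last interval, and obtain $R_a$ from $D_a$ by removing the parts in $\partial y_{a+1}$. Then $I_a\subseteq R_a$, and all other parts adjacent to $R_a$ lie in $\partial y_a\cup\partial y_{a+1}$.

Since $G_{y_a}$ is connected, each component of $D_a$ contains a part of $\partial y_{a+1}$. So $D_a$ has at most $c$ components. Suppose (b) fails, and discard the set $D_a$ containing $S$, if there is one. Color each pair of a region $R_a$ and a subpath by the index of a component of $D_a$ adjacent to that subpath. The bipartite Ramsey theorem gives the minor.

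\smallskip\noindent\emph{A single node $y$.}
Each interval meets at least two child subtrees of $y$. Keep every second interval, so that no child subtree meets two of them. Let $R_a$ be the union of the sets $G_z$ meeting $I_a$, over the children $z$ of $y$. All other parts adjacent to $R_a$ lie in $\{y\}\cup\partial y$.

Suppose (b) fails. Number the regions involved from left to right, and let $\ell_a$ be the list of the first child in $R_a$. By Ramsey's theorem, we may assume that the length of the longest common prefix of two such lists, capped at $h'$, is always the same number $j$. If $j=h'$, then $h'$ child subtrees have $h'$ common neighbors, which gives the minor. So let $j<h'$. If two of the lists are equal, all children in the earlier region have this same list of length $j$. That region then has fewer than $m_0$ neighbors, which is impossible.

Hence all lists $\ell_a$, except possibly the first, have a $(j+1)$-st entry $v_a$, and these entries strictly increase. We may assume that they lie on one part $S'$. Each child in $R_a$ has its list between $\ell_a$ and $\ell_{a+1}$, so it has a neighbor on the segment $S'[v_a,v_{a+1}]$. For odd $a$, the sets $R_a\cup S'[v_a,v_{a+1}]$ are therefore connected and disjoint. Finally, among $2h'$ of these segments and $2h'$ of the subpaths of $S$, we can choose $h'$ of each so that all are disjoint. Indeed, if $S=S'$, take the first $h'$ members of the family whose $h'$-th member ends first, and the last $h'$ members of the other family. This gives the minor.
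\end{proof}

\subsection{Excluding large arrays}
We use the standard terminology for walls from~\cite{KTW}. Each horizontal or vertical path of a \emph{subwall} is a subpath of a horizontal or vertical path, respectively, of the original wall.

\begin{theorem}[flat wall theorem~\cite{RS13,KTW}]\label{thm:wall}
For every $h$ there is $\zeta$ such that the following holds for every $r$. If $W$ is a sufficiently large wall in a $K_h$-minor-free graph $H$, then there are a set $Z$ of at most $\zeta$ vertices and an $r$-subwall $W'$ of $W$, disjoint from $Z$, that is flat in $H-Z$.
\end{theorem}

We need just one standard consequence of flatness. Let $C$ be a cycle of $W'$ that runs along two horizontal and two vertical paths and avoids the outer cycle. Then every path in $H-Z$ from a vertex of $W'$ inside $C$ to a vertex of $W'$ outside $C$ meets $C$. Otherwise, a subpath of it would jump between two vertices of $W'$ with no common brick. It could then be used to link opposite corners by two disjoint paths on the flat side.

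\begin{definition}
An \emph{array of order $N$} consists of disjoint intervals $I_1,\dots,I_N$ of $U$, terminals $x_{ab}\in I_a$ for $a,b\in[N]$, and vertices $t_1,\dots,t_N$ of a single part $Q$, such that
\[ d(x_{ab},t_i)>d(x_{ab},t_j)+7\xi\qquad\text{whenever }i<b\le j. \]
\end{definition}

\begin{theorem}\label{thm:array}
The order of an array is bounded, both in $G'$ and in its reverse.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:regions} and the absence of long cascades are unaffected by reversal, so it suffices to treat $G'$. Suppose there is an array of very large order. We repeatedly use the product Ramsey theorem~\cite{GRS} to pass to subsets of the indices $a$ and $b$. The order remains as large as we wish, and after renumbering we still call it $N$.

\smallskip\noindent\emph{Step 1: disjoint columns.}
We may assume that all values $d(x_{ab},t_j)$ with $b<j$ lie in one interval $[\lambda,\lambda+\xi]$. Keep the terminals $x_{a,2b-1}$ and the vertices $t_{2b}$, and rename them $x_{ab}$ and $t_b$. Now
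\begin{equation}\label{eq:levels}
\lambda\le d(x_{ab},t_j)\le\lambda+\xi\quad(j\ge b),
\qquad
d(x_{ab},t_j)>\lambda+7\xi\quad(j<b).
\end{equation}
In particular $\lambda+\xi<1$. For each $b$, fix a shortest-path in-tree rooted at $t_b$. Let $L_{ab}$ be its path from $x_{ab}$ to $t_b$, and call $V_b=\bigcup_aV(L_{ab})$ a \emph{column}. A vertex $v$ of $L_{ab}$ satisfies $d(x_{ab},v)\le\lambda+\xi-d(v,t_b)$. So \eqref{eq:levels} and the triangle inequality give, for all $v\in V_b$,
\begin{equation}\label{eq:columns}
d(v,t_j)\ge d(v,t_b)-\xi\quad(j\in[N]),
\qquad
d(v,t_j)>d(v,t_b)+6\xi\quad(j<b).
\end{equation}
These inequalities cannot hold for two values of $b$ at once. Hence the columns are disjoint, and we may put $\rho(v)=d(v,t_b)$ for $v\in V_b$. We record one more consequence:
\begin{equation}\label{eq:monotone}
\text{if $v\in V_b$ precedes $u\in V_j$ on a part and $\rho(u)\le\rho(v)+5\xi$, then $b\le j$.}
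\end{equation}
Indeed, $d(v,t_j)\le\xi+\rho(u)\le\rho(v)+6\xi$, so \eqref{eq:columns} excludes $j<b$.

\smallskip\noindent\emph{Step 2: disjoint rows.}
Apply Lemma~\ref{lem:regions}, and discard the region containing $Q$, if there is one. Let $s_{ab}$ be the first vertex of $L_{ab}$ outside $R_a$. By Lemma~\ref{lem:regions}(a), we may assume that $s_{ab}$ lies on a part $S_a$ that depends only on $a$. We may also assume that all values $\rho(s_{ab})$ lie in one interval $[\mu,\mu+\xi]$.

By \eqref{eq:monotone}, the vertices $s_{ab}$ on any one part appear in the order of their indices $b$. If $m_0$ of the parts $S_a$ were equal, the subpaths spanned by these vertices for each fixed $b$ would violate Lemma~\ref{lem:regions}(b). We may therefore assume that the parts $S_a$ are distinct and different from $Q$. Each lies in at most one region. By keeping a third of the indices, we may also assume that no $S_a$ lies in any remaining region.

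Trim $S_a$ to its subpath from $s_{a1}$ to $s_{aN}$, and call it a \emph{row}. For $v\in S_a\cap V_b$, the first inequality of \eqref{eq:columns}, applied to $s_{a1}$ and to $v$, gives
\[
\mu-2\xi\le d(s_{a1},t_b)-\xi\le\rho(v)\le d(v,t_N)+\xi\le\mu+3\xi.
\]
Together with \eqref{eq:monotone}, this establishes three properties, all of which survive passing to subarrays.
\begin{enumerate}[(R1)]
\item Each row meets the columns in order: all its vertices in $V_b$ precede all its vertices in $V_{b+1}$.
\item The vertex $s_{ab}$ is the first vertex of $L_{ab}$ on any row.
\item The subpath of $L_{ab}$ from $s_{ab}$ to any vertex on a row has length at most $3\xi$.
\end{enumerate}

\smallskip\noindent\emph{Step 3: a wall.}
We may assume that, for $a'\ne a$, whether $L_{ab}$ meets $S_{a'}$ depends only on whether $a'<a$. We may also assume that the order in which $L_{ab}$ first meets two other rows $S_{a'},S_{a''}$ depends only on the relative order of $a,a',a''$. After reversing the numbering of the rows if necessary, one of the following holds.
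\begin{enumerate}[(A)]
\item No $L_{ab}$ meets a row other than $S_a$.
\item For all $a>1$ and all $b$, the first other row met by $L_{ab}$ is $S_1$.
\item For all $a>1$ and all $b$, the first other row met by $L_{ab}$ is $S_{a-1}$, and $L_{ab}$ meets all rows $S_{a'}$ with $a'<a$.
\end{enumerate}
In case (A), take for each $b$ the union over $a$ of the portions of $L_{ab}$ after their last vertex on $S_a$. This set is connected through $t_b$, avoids the rows, and is adjacent to all of them. We get a $K_{N,N}$ minor, a contradiction.

In the other cases, define for $a>1$ the \emph{connector} $E_{ab}$. It is the subpath of $L_{ab}$ that ends at the first vertex on a row other than $S_a$ and starts at the last preceding vertex on $S_a$. In case (B), take for each $b$ the subpath of $S_1$ spanned by $S_1\cap V_b$, together with the connectors $E_{ab}$ without their first vertices. By (R1), these connected sets are disjoint. With the rows $S_2,\dots,S_N$ they give a $K_{N-1,N}$ minor, again a contradiction.

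So (C) holds. Connectors are internally disjoint from the rows and from each other. Indeed, two connectors sharing an internal vertex belong to the same in-tree, so they end on the same row and have the same indices. Take the rows and the connectors $E_{ab}$ with $b\equiv2a+1\pmod4$. By (R1), the connectors leaving and entering an inner row alternate along it. After trimming the boundary, we obtain a large wall $W$ whose horizontal paths lie in the rows and whose connectors lie in odd columns.

\smallskip\noindent\emph{Step 4: a cascade.}
Apply Theorem~\ref{thm:wall} to $W$ in $G^+$, obtaining $Z$ and a large flat subwall $W'$. Along a diagonal of $W'$, choose many rectangular cycles $C_1,C_2,\dots$ that avoid the outer cycle. We require that at least two horizontal and two vertical paths pass through the inside of each cycle. We also require that $C_{i+1}$ uses strictly smaller row indices and strictly larger column indices than $C_i$, with a vertical path of $W'$ between them.

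By (R1), the inside of $C_i$ contains a vertex $s_{ab}$ of $W'$ with $b$ even. Put $u_i=x_{ab}$. The initial segment of $L_{ab}$ up to $s_{ab}$ meets $W$ only in $s_{ab}$, by (R2) and the parity of $b$. These segments lie in distinct columns. After discarding at most $|Z|$ indices, they all avoid $Z$.

Let $D_i$ be the component of $G^+-(Z\cup C_i)$ containing $u_i$. It contains a vertex of $W'$ inside $C_i$. By flatness, it contains no vertex of $W'$ outside $C_i$, so it avoids $C_j$ for $j\ne i$. If $D_i$ met $D_j$, it would thus be contained in $D_j$. Then $D_j$ would contain a vertex of $W'$ outside $C_j$, which is impossible. So the components $D_i$ are disjoint, and Definition~\ref{def:cascade}(ii) holds.

Finally, let $v\in C_i$ and $w\in C_j$ with $i<j$. Fix a column $b$ strictly between the two cycles. The vertex $w$ lies on a row $S_{a'}$ or inside a connector $E_{a'b'}$. We go from $v$ to $w$ in five moves.
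\begin{enumerate}
\item If $v$ is inside a connector, go to its end. We are now on a row $S_a$ with $a>a'$.
\item Follow $S_a$ to $s_{ab}$.
\item Follow $L_{ab}$ until it meets $S_{a'}$, which it does by (C).
\item Follow $S_{a'}$ to $w$, or to $s_{a'b'}$ if $w$ is inside $E_{a'b'}$.
\item In the latter case, follow $L_{a'b'}$ to $w$.
\end{enumerate}
By (R1), the two moves along rows go forward, so each has length at most $\xi$. By (R3), each other move has length at most $3\xi$. Hence $d(v,w)\le11\xi\le\delta/2$. We have found in $G^+$ an arbitrarily long cascade on terminals with a bounded apex set. This contradicts Theorem~\ref{thm:prune}(b).
\end{proof}

\section{A sparse merge sequence}\label{sec:merge}
We now turn Theorem~\ref{thm:array} into the structure used by the algorithm. Put $\theta=36\xi$.

\begin{theorem}\label{thm:merge}
One can compute partitions $\cP_0,\dots,\cP_T$ of $U$ into \emph{groups}, with $T=\Oh(n\log n)$, in time $\Oh(1)\cdot|I|^{\Oh(1)}$. Each partition comes with a reflexive symmetric adjacency relation and a set $W_A\subseteq V(G')$ of \emph{portals} for each group $A$. For some $\Delta=\Oh(\log^4n)$, the following hold.
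\begin{enumerate}[(a)]
\item The groups of $\cP_0$ are pairwise nonadjacent singletons, and $\cP_T=\{U\}$. Each step merges at most two groups. Adjacent groups of $\cP_\tau$ lie in adjacent groups of $\cP_{\tau+1}$.
\item Each group has at most $\Delta$ adjacent groups and at most $\Delta$ portals.
\item Let a facility $x$ and a client $p$ with $d(x,p)<1$ lie in nonadjacent groups $A$ and $B$. Then each of $W_A$ and $W_B$ contains a vertex $w$ with $d(x,w)+d(w,p)\le d(x,p)+\theta$.
\end{enumerate}
\end{theorem}

An \emph{$N$-grid} in a $0/1$ matrix consists of $N$ disjoint intervals of rows and $N$ disjoint intervals of columns such that each of the $N^2$ resulting submatrices contains a $1$. We use the following form of the Marcus--Tardos theorem.

\begin{theorem}[\cite{MT}; see also~\cite{GM,tww1}]\label{thm:MT}
For every $N$ there is $c_N$ such that every $r\times s$ matrix with no $N$-grid has at most $c_N(r+s)$ ones.
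\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Take a centroid decomposition of $\cT$. The only \emph{piece} of level $0$ is $\cT$. Deleting the centroid $y$ of a piece leaves pieces of the next level. There are $\Oh(\log n)$ levels. The \emph{hubs} of the piece are the at most $c+1$ parts in $\{y\}\cup\partial y$, numbered arbitrarily. Every path of $G'$ between two distinct terminals meets a hub of the last piece containing both, since the centroid of that piece lies on the path between them in $\cT$.

\smallskip\noindent\emph{Pointers.}
Let $x$ be a facility, and let $q_1\dots q_s$ be a hub of a piece containing $x$. Put $g(i)=\min_{j\le i}d(x,q_j)$. This function is nonincreasing, and $g(i)\le d(x,q_i)\le g(i)+\xi$. Let $i_\ell$ be the least $i$ with $g(i)\le8\xi\ell$. For each integer $0\le\ell\le\lceil1/(8\xi)\rceil$ for which $i_\ell$ exists, choose $z\in[i_{\ell+1},i_\ell]$ divisible by the largest possible power $2^\nu$ of two. Give $x$ a \emph{pointer} of \emph{rank} $\nu$ to $q_z$, associated with this piece and hub. These pointers are a rounded version of Thorup's connections~\cite{Thorup}. They have two properties.
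\begin{enumerate}[(P1)]
\item For each $i$, there is a pointer to some $q_z$ with $z\le i$ and $d(x,q_z)\le d(x,q_i)+17\xi$.
\item If there is a pointer of rank $\nu$ to $q_z$, then $d(x,q_i)>d(x,q_j)+7\xi$ whenever $i\le z-2^\nu$ and $j\ge z+2^\nu$.
\end{enumerate}
For (P1), take $\ell=\lceil d(x,q_i)/(8\xi)\rceil$. For (P2), the numbers $z\pm2^\nu$ are divisible by $2^{\nu+1}$, so they lie outside $[i_{\ell+1},i_\ell]$. Hence $d(x,q_i)>8\xi(\ell+1)$ and $d(x,q_j)\le8\xi\ell+\xi$.

Clients get pointers by the same rule in the reversed network, with each hub indexed from its other end. Each terminal owns $\Oh(\log n)$ pointers.

Sort all pointers by the following keys, in this order: level, hub number, the preorder position of the top node of the piece, position along the hub in its original direction, and owner. The \emph{type} of a pointer records its level, hub number, and rank, and whether its owner is a facility or a client. There are $\Oh(\log^2n)$ types. For each type, form the matrix with rows $U$ and columns all pointers, in which each pointer of that type has a $1$ in the row of its owner.

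\begin{claim}\label{cl:grid}
There is a bounded $N$ such that none of these matrices has an $N$-grid.
\end{claim}

\begin{proof}
Take a large grid. Let $e_{ab}$ be a pointer of the given type in the $b$-th column interval whose owner lies in the $a$-th row interval. We refer to $\{e_{ab}:a\in[N]\}$ as column $b$. Since pointers are sorted by piece, either many consecutive columns belong entirely to one piece, or there are columns $b_1<b_2<b_3$ such that no piece occurs in two of them.

In the second case, let $u<v<w$ be the owners of $e_{1b_3}$, $e_{2b_1}$, and $e_{3b_2}$. Let $y_u,y_v,y_w$ be the top nodes of the corresponding pieces. In preorder,
\[ y_v<y_w<y_u\le u<v<w. \]
Subtrees are intervals of the preorder. So $y_w$ is a descendant of $y_v$ and an ancestor of $v$. It therefore belongs to the piece of $v$. This is impossible, as distinct pieces of one level are disjoint.

In the first case, restrict to these columns, all of which point to one hub $Q$. Two consecutive columns cannot point entirely to the same vertex, because $e_{2,b}$ precedes $e_{1,b+1}$ although its owner comes later. After keeping every third column, positions thus strictly increase from each column to the next. Distinct positions of rank $\nu$ differ by at least $2^{\nu+1}$.

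Suppose the owners are facilities. For each column $b$ but the last, let $t_b$ be the vertex $2^\nu$ positions after its last pointer. By (P2), the owners and the vertices $t_b$ form a large array, contrary to Theorem~\ref{thm:array}. If the owners are clients, the same argument gives a large array in the reversed network.
\end{proof}

\noindent\emph{Merging.}
Maintain a partition of $U$ into $r$ intervals, the groups, and a partition of the sorted pointers into $s$ intervals, the \emph{blocks}. Start with singletons. A group and a block are \emph{incident} if a terminal in the group owns a pointer in the block. Contracting intervals does not create grids. So Claim~\ref{cl:grid} and Theorem~\ref{thm:MT}, summed over the types, show that there are always at most $D_0(r+s)$ incidences, where $D_0=\Oh(\log^2n)$.

While $r+s>2$, merge the two consecutive groups, or the two consecutive blocks, that have the smallest sum of degrees in the incidence graph. There are at least $(r+s)/4$ disjoint candidate pairs, so this sum is at most $8D_0$. No other degree increases. Hence all degrees stay at most some $D=\Oh(\log^2n)$.

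Call two groups adjacent if they are equal or incident with a common block. Let $W_A$ consist of the vertices pointed to by the first and last pointers of the blocks incident with $A$. Properties (a) and (b) follow, with $\Delta=2D^2$.

For (c), a shortest path from $x$ to $p$ meets a hub of a piece containing both. By (P1), $x$ has a pointer at or before the meeting point and $p$ has one at or after it. Every vertex $w$ of the hub between these two positions satisfies
\[ d(x,w)+d(w,p)\le d(x,p)+2\cdot17\xi+2\xi=d(x,p)+\theta. \]
As $A$ and $B$ are nonadjacent, the two pointers lie in different blocks. The end of each of these blocks that faces the other lies between the two pointers in the sorted order. It therefore points to such a vertex $w$.
\end{proof}

\section{The approximation scheme}\label{sec:dp}
For $W\subseteq V(G')$ and $X\subseteq F'$, the \emph{profile} of $X$ on $W$ is the vector $(d(X,w))_{w\in W}$, with each entry rounded up to a multiple of $\theta$. Since our portal sets have polylogarithmic size, we need a bound on the number of profiles that is polynomial in $|W|$.

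\begin{lemma}\label{lem:profiles}
Sets of at most $k$ facilities have at most $(|W|+2)^{h'k\lceil1/\theta\rceil}$ different profiles on $W$.
\end{lemma}

\begin{proof}
Directed balls in a $K_{h'}$-minor-free network have VC-dimension less than $h'$~\cite{LW}. We recall the argument. Suppose $w_1,\dots,w_{h'}$ are shattered. Assign each vertex to the $w_i$ that it reaches by the shortest path, breaking ties by index. The classes are connected. Each $w_i$ is in its own class, since some ball contains only $w_i$. If a ball contains exactly $w_i$ and $w_j$, then shortest paths from its center to these two vertices stay within their two classes. So any two classes are adjacent, and we get a $K_{h'}$ minor.

By the Sauer--Shelah lemma, balls have at most $(|W|+1)^{h'}$ traces on $W$. The profile of one facility is determined by $\lceil1/\theta\rceil$ such traces. The profile of a nonempty set is the coordinatewise minimum of the profiles of its elements.
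\end{proof}

The last sentence also shows how to list all profiles, starting from those of single facilities.

Fix a time $\tau$ in the sequence of Theorem~\ref{thm:merge}. The \emph{location} of $X\subseteq F'$ is the set of groups meeting $X$. Let $N[X]$ be the union of all groups adjacent to a group of this location, and let $W(X)$ be the union of their portal sets. Both depend only on the location, and $|W(X)|\le k\Delta^2$ if $|X|\le k$. Two sets $X,Y$ are \emph{apart} if $N[X]\cap N[Y]=\emptyset$. For a profile $\varphi$ on $W(X)$, define
\[
\val(X,\varphi)=\max_{p\in P'\cap N[X]}\ \min\Bigl(d(X,p),\ \min_{w\in W(X)}\bigl(\varphi(w)+d(w,p)\bigr)\Bigr),
\]
where an empty maximum is $0$.

\begin{lemma}\label{lem:exchange}
Let $X$ and $Y$ be apart, and let $\varphi$ be the profile of $Y$ on $W(X)$. Suppose $X'$ has the same location as $X$ and the same profile on $W(X)$, and $\val(X',\varphi)\le\val(X,\varphi)$. Then
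\[ \cost_{P'}(X'\cup Y)\le\cost_{P'}(X\cup Y)+2\theta. \]
\end{lemma}

\begin{proof}
First let $p\in P'\setminus N[X]$. If $d(X,p)<1$, then Theorem~\ref{thm:merge}(c) gives $w\in W(X)$ with $d(X,w)+d(w,p)\le d(X,p)+\theta$. The profiles agree, so $d(X',p)\le d(X,p)+2\theta$. This inequality is trivial if $d(X,p)=1$.

Now let $p\in P'\cap N[X]$. The group of $p$ is not adjacent to any group meeting $Y$, and its portals lie in $W(X)$. Hence $\min_w(\varphi(w)+d(w,p))$ is at least $d(Y,p)$, and it is at most $d(Y,p)+2\theta$ if $d(Y,p)<1$. As this holds for all such clients,
\[ d(X'\cup Y,p)\le\val(X',\varphi)\le\val(X,\varphi)\le\cost_{P'}(X\cup Y)+2\theta.\qedhere \]
\end{proof}

\thmadd*

\begin{proof}
Put $\delta=\eps/8$ and $\xi=\eps/(200k^2)$, so that $\xi\le\delta/22$ and $2\theta k^2\le\eps/2$. Apply Theorems~\ref{thm:prune}, \ref{thm:paths}, and~\ref{thm:merge}. Call two groups \emph{near} if some group is adjacent to both. A location is \emph{connected} if it is connected under nearness. Each set of facilities splits into \emph{components} that have connected locations and are pairwise apart. By Theorem~\ref{thm:merge}(a), the components of a fixed set can only merge as time passes.

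\smallskip\noindent\emph{The algorithm.}
We compute families $\cL_0\subseteq\dots\subseteq\cL_T$ of sets of at most $k$ facilities. The family $\cL_0$ consists of the singletons of $F'$. For $\tau=0,\dots,T-1$, we do the following.
\begin{enumerate}
\item Classify the sets $X\in\cL_\tau$ by their size, their location at time $\tau$, and their profile on $W(X)$. For each class, and each profile $\varphi$ on $W(X)$ of a set of at most $k$ facilities, choose a member of the class minimizing $\val(\cdot,\varphi)$. Call the chosen sets \emph{representatives}.
\item For each connected location of at most $k$ groups at time $\tau+1$, form all unions of at most $k$ representatives contained in these groups. Obtain $\cL_{\tau+1}$ by adding to $\cL_\tau$ the nonempty unions of size at most $k$.
\end{enumerate}
Return the member of $\cL_T$ with the least cost on $P'$.

\smallskip\noindent\emph{Running time.}
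At each time there are at most $n\Delta^{\Oh(k)}$ connected locations of at most $k$ groups, and they can be enumerated. Such a location at time $\tau+1$ contains at most $k+1$ groups of time $\tau$. By Lemma~\ref{lem:profiles}, each location has at most $(\log n)^\gamma$ representatives, where $\gamma$ depends only on $h,k,\eps$. After increasing $\gamma$, each step therefore adds $\Oh(n(\log n)^\gamma)$ sets. Since $(\log n)^\gamma\le f(\gamma)\cdot n$, the running time is as claimed.

\smallskip\noindent\emph{Correctness.}
We show by induction that at each time $\tau$ there is a set $X$ of at most $k$ facilities whose components all belong to $\cL_\tau$ and which satisfies
\[ \cost_{P'}(X)\le\opt(F',P')+2\theta k(k-j), \]
where $j$ is its number of components. At time $0$, take an optimal solution. Its components are singletons.

If the components of $X$ do not change from time $\tau$ to $\tau+1$, keep $X$. Otherwise, use Lemma~\ref{lem:exchange} at time $\tau$ to replace the components one at a time by representatives, each time taking $Y$ to be the rest of the current solution. Sizes and locations are preserved, and the cost rises by at most $2\theta k$ in total. Each component at time $\tau+1$ is a union of representatives with a connected location, so it lies in $\cL_{\tau+1}$. The number of components has dropped, which completes the induction.

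At time $T$ there is just one component, so $X\in\cL_T$. The returned set thus has cost at most $\opt(F',P')+\eps/2$ on $P'$. By Theorem~\ref{thm:prune}(a), its cost on $P$ in the original network is at most $\opt(F,P)+\eps/2+4\delta=\opt(F,P)+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$, that $P\neq\emptyset$, and that the optimum $r$ is finite. Try each of the at most $n^2$ distances as the value of $r$, and return the best solution found. If $r>0$, divide all lengths by $2r$ and cap them at $1$. If $r=0$, change all positive lengths to $1$. In both cases, give each missing reverse arc length $1$. Apply Theorem~\ref{thm:add} with error $\eps/2$. For the correct $r$, the returned cost is at most $(1+\eps)/2<1$ in the first case and is $0$ in the second. Distances below $1$ are unaffected by the capping and by the new arcs, so the original cost is at most $(1+\eps)r$.
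\end{proof}

\section{Lower bound}\label{sec:lb}
Client weights give access to many distance scales at once. This lets a single facility carry two independent coordinates, which is what the reduction needs.

\thmlb*

\begin{proof}
We reduce from \textsc{Grid Tiling with $\le$}, which is W[1]-hard~\cite[Chapter~14]{book}. After reversing the order on $[m]$, it reads as follows. We are given a $\kappa\times\kappa$ grid of cells, each with a nonempty subset of $[m]^2$. We must choose a pair $(a,b)$ from the set of each cell so that $a$ does not increase from west to east and $b$ does not increase from south to north. Let $B\ge3$ be an integer to be fixed later.

\smallskip\noindent\emph{Cells.}
For each cell, take vertices $(a,b)\in[m]^2$ and four \emph{exits}, one on each side. The facilities are the pairs in the set of the cell. Each vertex $(a,b)$ has arcs to its eastern, western, northern, and southern neighbors, of lengths
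\[ B^{m-a},\qquad B^{a-1},\qquad B^{m-b},\qquad B^{b-1}, \]
respectively. If the neighbor does not exist, the arc goes to the exit on that side. A path from $(a,b)$ to the eastern exit must leave each column $a,\dots,m$ eastwards. So the distance to that exit lies in $[B^{m-a},2B^{m-a}]$. Likewise, the distance to the western exit lies in $[B^{a-1},2B^{a-1}]$, and the same holds vertically with $b$. The eastern exit is a \emph{guard} client of weight $B^{-m}$.

\smallskip\noindent\emph{Links.}
Between horizontally adjacent cells, put directed paths $u_1\to\dots\to u_{m+1}$ and $v_m\to\dots\to v_0$. For each $i\in[m]$, add:
\begin{itemize}
\item a facility $y_i$ with arcs to $u_{i+1}$ and $v_{i-1}$;
\item a client $p_i$ of weight $B^{i-m}$, with arcs from $u_i$ and from the eastern exit of the western cell;
\item a client $q_i$ of weight $B^{1-i}$, with arcs from $v_i$ and from the western exit of the eastern cell.
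\end{itemize}
All these arcs have length $0$. The vertex $u_{m+1}$ is a guard client of weight $1$. Placing the vertices $p_i,u_i,y_i,v_i,q_i$ at height $i$ on five vertical lines, in this order, gives a plane drawing between the two cells. Vertically adjacent cells are linked in the same way, with south in the role of west. The whole digraph is planar. Let $k=\kappa^2+2\kappa(\kappa-1)$ be the number of cells and links.

\smallskip\noindent\emph{Analysis.}
Each guard is reachable only from the facilities of its own cell or link, and each of those serves it at weighted distance at most $2$. So a solution of finite cost opens exactly one facility in each cell and each link.

Suppose it opens $(a,b)$ in a cell, $(a',b')$ in the cell to the east, and $y_e$ in the link between them. Then $y_e$ reaches exactly the clients $p_i$ with $i>e$ and $q_i$ with $i<e$, at distance $0$. The weighted distance from $(a,b)$ to $p_i$ is at most $2$ if $i\le a$, and at least $B$ otherwise. The weighted distance from $(a',b')$ to $q_i$ is at most $2$ if $i\ge a'$, and at least $B$ otherwise. No other open facility reaches these clients. Thus all of them have weighted distance at most $2$ if $a\ge e\ge a'$, and otherwise one of them has weighted distance at least $B$. The same holds for vertical links.

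A yes-instance therefore has a solution of cost at most $2|P|$ under both objectives. In a no-instance, every solution costs at least $B$. The number $n$ of vertices does not depend on $B$, so we can choose $B>2|P|\,g(k)n^c$. All lengths and weights have $\Oh(m\log B)$ bits. A parameterized $g(k)n^c$-approximation would then decide \textsc{Grid Tiling with $\le$} in parameterized time.
\end{proof}

\end{document}
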